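\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\STD}{STD}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nagata dimension, stochastic trees and random rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

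\begin{abstract}
Aliaga and Medina constructed two metric spaces of infinite Nagata dimension. The first has finite separation modulus and embeds stochastically into trees. The Lipschitz-free space over the second is isomorphic to $\ell_1$, uniformly along an exhaustion by finite subsets. We give a short proof of both results with a single space. Its points are the finitely supported rational sequences in the Hilbert cube, and the distance between two of them is a weighted sum of the probabilities that random rounding to finer and finer grids tells them apart. The partitions, the trees and an $\ell_1$-basis are all read off from the rounding maps.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two ways of measuring the complexity of a metric space:
\begin{itemize}
\item By covers. The Nagata dimension (Definition \ref{def:nagata}) asks for one cover at each scale, with small overlap everywhere.
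\item By averages. The separation modulus and the stochastic tree distortion (Definitions \ref{def:sep} and \ref{def:std}) ask for a random partition or a random tree that treats each pair of points well in expectation.
\end{itemize}
The main results of Aliaga and Medina \cite[Theorems 1.2 and 1.3]{AM26} show that a space can be simple in the second sense, or have the simplest possible Lipschitz-free space, while being infinite-dimensional in the first. We reprove both theorems with one elementary example and explicit constants. The general inequalities in \cite[Theorems 1.1, 1.4 and 1.5]{AM26} are neither used nor reproved here.

\subsection*{1. Nagata dimension and random partitions}
It follows from work of Naor and Silberman \cite{NS11} that spaces of finite Nagata dimension have finite separation modulus (see \cite[Section 1]{AM26}). The converse is false, even for spaces that embed stochastically into trees.

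\begin{theorem}\label{thm:trees}
There is a metric space $M$ such that $\dim_N(M)=\infty$, $\SEP(M)\leq 6$ and $\STD(M)\leq 24$.
\end{theorem}

\subsection*{2. Lipschitz-free spaces isomorphic to $\ell_1$}
Gartland \cite{Gar24} proved that $\lipfree{X}$ is isomorphic to $\ell_1$ whenever $X$ is a snowflake of an infinite compact space of finite Nagata dimension. Finite dimension is not necessary for this conclusion, nor for its uniform finite-dimensional version.

\begin{theorem}\label{thm:free}
The space $M$ in Theorem \ref{thm:trees} can be chosen so that $\lipfree{M}$ is $12$-isomorphic to $\ell_1$, and so that $M$ is the union of finite sets $S_0\subset S_1\subset\cdots$ with $\lipfree{S_n}$ $12$-isomorphic to $\ell_1^{|S_n|-1}$ for every $n$.
\end{theorem}

\noindent The completion of our space is homeomorphic to the Hilbert cube, so even the topological dimension may be infinite (Corollary \ref{cor:cube}).

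\subsection*{3. Earlier proofs and sources of the argument}
The first example in \cite{AM26} starts from a logarithmic metric on $\ZZ^d$. Padded decompositions are constructed and converted into separating ones, the metric is snowflaked, trees are built by a variant of Bartal's method, and their Steiner points are removed by Gupta's theorem. The second example consists of hyperbolic approximations of tori. It relies on a theorem of Medina and Tresch \cite{MT25} and on the decompositions of Kalton and Pe\l czy\'nski. In both cases, spaces of growing dimension are glued together at the end.

Another route is provided by the earlier work of Gartland, Vergara and Zheng \cite{GVZ26}. They show that an infinite connected graph of bounded degree with Property A admits concave changes of metric that make the separation modulus finite, give a stochastic embedding into ultrametric spaces, and make the free space isomorphic to $\ell_1$. Applied to a Cayley graph of $\ZZ\wr\ZZ$, which has infinite asymptotic dimension, this yields qualitative forms of Theorem \ref{thm:trees} and of the first assertion of Theorem \ref{thm:free}. Their proof goes through Elek's characterization of Property A, a rescaling lemma and an embedding theorem for snowflakes.

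As in \cite{GVZ26}, we fit the metric to the available random partitions. We do so by \emph{defining} the distance as a weighted sum of separation probabilities. The required bounds on probabilities and expectations are then built into the definition, and it remains to check that the clusters are small (Lemma \ref{lem:close}). Apart from the basic properties of free spaces, the only result we quote is Lebesgue's covering theorem, which plays the role that the cubical Sperner lemma has in \cite{AM26}.

The individual tools are classical. Randomly shifted grids are standard in approximation algorithms \cite{Aro98,IT03}, and the passage from nested random partitions to trees is due to Bartal \cite{Bar96}. Our basis is of Faber--Schauder type, as in the work of Ciesielski \cite{Cie60} and of Bonic, Frampton and Tromba \cite{BFT69} on H\"older spaces. Coordinatewise affine interpolation was used in free spaces by Lancien and Perneck\'a \cite{LP13}, and bases given by random retractions are studied in \cite{MT25}.

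Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:example} constructs $M$ and shows that its dimension is infinite. Theorems \ref{thm:trees} and \ref{thm:free} are proved in Sections \ref{sec:trees} and \ref{sec:free}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{AM26}. Let $(X,d)$ be a metric space. A family of subsets of $X$ is \emph{$D$-bounded} if its members have diameter at most $D$. Its \emph{$s$-multiplicity} is the supremum of the number of members met by a set of diameter less than $s$.

\begin{definition}[Nagata dimension]\label{def:nagata}
We write $\dim_N(X)\leq n$ if there is $\gamma<\infty$ such that, for all $s>0$, some $\gamma s$-bounded cover of $X$ has $s$-multiplicity at most $n+1$. If this holds for no $n$, then $\dim_N(X)=\infty$.
\end{definition}

\begin{definition}[Separation modulus]\label{def:sep}
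$\SEP(X)$ is the infimum of those $\lambda\geq1$ for which every finite $S\subset X$ has, for every $D>0$, a random $D$-bounded partition that separates any two points $x,y\in S$ with probability at most $\lambda\, d(x,y)/D$.
\end{definition}

\begin{definition}[Stochastic tree distortion]\label{def:std}
$\STD(X)$ is the infimum of those $\lambda\geq1$ for which every finite $S\subset X$ is the vertex set of a random weighted tree $T$ whose path metric satisfies $d_T\geq d$ for every outcome and $\EE\, d_T(x,y)\leq\lambda\, d(x,y)$ for all $x,y\in S$.
\end{definition}

Given a base point $0\in X$, the \emph{Lipschitz-free space} $\lipfree{X}$ is a Banach space with an isometric embedding $\delta:X\to\lipfree{X}$ such that $\delta(0)=0$ and the vectors $\delta(x)$, $x\neq0$, are linearly independent and have dense span. Each $L$-Lipschitz map from $X$ to a Banach space that vanishes at $0$ extends to a linear operator on $\lipfree{X}$ of norm at most $L$. If $0\in S\subset X$, then $\lipfree{S}$ is isometrically the closed span of $\delta(S)$. See \cite[Chapter 3]{Wea18} for these facts. Two Banach spaces are \emph{$C$-isomorphic} if some isomorphism $A$ between them has $\|A\|\|A^{-1}\|\leq C$.

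\begin{theorem}[Lebesgue's covering theorem, {\cite[Theorem IV 2]{HW41}}]\label{thm:lebesgue}
If finitely many closed sets cover $[0,1]^n$ and none of them meets two opposite faces, then some point lies in $n+1$ of them.
\end{theorem}

Finally, let $U$ be uniformly distributed on $[0,1)$. For real $t$ and $m\in\ZZ$,
\begin{equation}\label{eq:round}
\PP\big(\lfloor t+U\rfloor=m\big)=\max\{0,1-|t-m|\}\qquad\text{and hence}\qquad \EE\lfloor t+U\rfloor=t .
\end{equation}
If $t\leq t'$, then $\lfloor t'+U\rfloor-\lfloor t+U\rfloor$ is a non-negative integer with mean $t'-t$. Therefore
\begin{equation}\label{eq:cut}
\PP\big(\lfloor t+U\rfloor\neq\lfloor t'+U\rfloor\big)\leq|t-t'| .
\end{equation}

\section{Random rounding and Nagata dimension: The example}\label{sec:example}

Let $Q=[0,1]^{\NN}$, where $\NN=\{1,2,\dots\}$. For $k\geq0$ put $N_k=4^k\,k!$ and
$$
S_k=\{x\in Q\,:\,N_kx_i\in\ZZ\text{ for }i\leq k,\ \ x_i=0\text{ for }i>k\}.
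$$
These sets are finite, $S_0=\{0\}$, and $S_k\subset S_{k+1}$ because $N_k$ divides $N_{k+1}$. Our space is $M=\bigcup_kS_k$, the set of finitely supported rational sequences in $Q$, with base point $0$.

Let $U_1,U_2,\dots$ be independent and uniformly distributed on $[0,1)$. Define random maps $\pi_k:Q\to S_k$ by
$$
\pi_k(x)=\left(\frac{\lfloor N_kx_1+U_1\rfloor}{N_k},\dots,\frac{\lfloor N_kx_k+U_k\rfloor}{N_k},0,0,\dots\right).
$$
Call $x,y\in Q$ \emph{$k$-close} if $|x_i-y_i|\leq1/N_k$ for all $i\leq k$. The following hold for every outcome:
\begin{itemize}
\item[(a)] $\pi_k$ fixes each point of $S_k$;
\item[(b)] $x$ and $\pi_k(x)$ are $k$-close;
\item[(c)] if $\pi_k(x)=\pi_k(y)$, then $x$ and $y$ are $k$-close.
\end{itemize}
We endow $Q$ and $M$ with the distance
\begin{equation}\label{eq:rho}
\rho(x,y)=\sum_{k=1}^\infty2^{-k}\,\PP\big(\pi_k(x)\neq\pi_k(y)\big).
\end{equation}
Each summand is a pseudometric. Distinct points are not $k$-close once $k$ is large, so (c) shows that $\rho$ is a metric. All three properties of $M$ will be deduced from \eqref{eq:rho} and the next estimate.

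\begin{lemma}\label{lem:close}
If $k\geq0$ and $x,y\in Q$ are $k$-close, then $\rho(x,y)\leq3\cdot2^{-k}$.
\end{lemma}

\begin{proof}
For $1\leq j<k$ we have $j\cdot j!\leq k!$, so \eqref{eq:cut} gives
$$
\PP\big(\pi_j(x)\neq\pi_j(y)\big)\leq\sum_{i\leq j}N_j|x_i-y_i|\leq\frac{jN_j}{N_k}\leq4^{j-k}.
$$
Hence $\rho(x,y)\leq\sum_{1\leq j<k}2^{-j}4^{j-k}+\sum_{j\geq k}2^{-j}\leq2^{-k}+2\cdot2^{-k}$.
\end{proof}

\begin{proposition}\label{pr:dim}
$\dim_N(M)=\infty$.
\end{proposition}

\begin{proof}
Fix $n\geq1$ and $\gamma>0$, and take $s>0$ with $\gamma s<2^{-n}$. We show that any $\gamma s$-bounded cover of $M$ has $s$-multiplicity at least $n+1$.

Choose $k\geq n$ with $3\cdot2^{-k}<s$. Regard $[0,1]^n$ as a subset of $Q$ by appending zeros, and let $C_1,\dots,C_m$ be distinct members of the cover whose union contains the finite grid $H=S_k\cap[0,1]^n$. The sets
$$
F_l=\Big\{x\in[0,1]^n\,:\,\|x-z\|_\infty\leq\tfrac1{2N_k}\text{ for some }z\in C_l\cap H\Big\}\qquad(1\leq l\leq m)
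$$
form a closed cover of the Euclidean cube $[0,1]^n$. If $F_l$ met two opposite faces, then $C_l$ would contain points $z,z'$ with $z_i=0$ and $z'_i=1$ for some $i\leq n$. But then $\pi_n(z)\neq\pi_n(z')$ for every outcome, and so $\rho(z,z')\geq2^{-n}>\gamma s$, which is impossible.

By Theorem \ref{thm:lebesgue}, some point $x$ lies in $n+1$ of the sets $F_l$. Thus $\{z\in H:\|x-z\|_\infty\leq\frac1{2N_k}\}$ meets $n+1$ of the sets $C_l$. Any two of its points are $k$-close, so its $\rho$-diameter is less than $s$ by Lemma \ref{lem:close}.
\end{proof}

\section{Partitions and trees}\label{sec:trees}

Both bounds in Theorem \ref{thm:trees} hold on all of $Q$. By (c) and Lemma \ref{lem:close}, the fibres of $\pi_k$ have diameter at most $3\cdot2^{-k}$.

\begin{proposition}\label{pr:sep}
$\SEP(Q,\rho)\leq6$.
\end{proposition}

\begin{proof}
Given a finite $S\subset Q$ and $D>0$, let $k\geq0$ be least with $3\cdot2^{-k}\leq D$. The fibres of $\pi_k$ form a $D$-bounded partition of $S$. If $k=0$, it separates no pair. Otherwise $D<6\cdot2^{-k}$, and \eqref{eq:rho} gives
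$$
\PP\big(\pi_k(x)\neq\pi_k(y)\big)\leq2^k\rho(x,y)\leq6\,\frac{\rho(x,y)}{D}.\qedhere
$$
\end{proof}

\begin{proposition}\label{pr:std}
$\STD(Q,\rho)\leq24$.
\end{proposition}

\begin{proof}
Let $S\subset Q$ be finite and order it linearly. For $x\in S$ and $k\geq0$, let $a_k(x)$ be the first point $y\in S$ such that $\pi_j(y)=\pi_j(x)$ for all $j\leq k$. Then $a_0(x)$ is the first point of $S$. By (c), $a_k(x)=x$ for all $k$ beyond a bound that depends only on $S$.

Join each $x\in S$ other than the first to $a_k(x)$, where $k$ is the largest index with $a_k(x)\neq x$, and give this edge the weight $\rho(x,a_k(x))$. Every point but the first is joined to exactly one earlier point, so we obtain a random tree $T$ with vertex set $S$. The triangle inequality gives $d_T\geq\rho$.

Suppose that $z=a_{j+1}(x)$ differs from $a_j(x)$. Then $a_j(z)=a_j(x)\neq z$, whereas $a_l(z)=z$ for all $l>j$. So $z$ is joined to $a_j(x)$. The edge has weight at most $3\cdot2^{-j}$, because its ends lie in one fibre of $\pi_j$. Summing over $j\geq k$, we get
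$$
d_T(x,a_k(x))\leq6\cdot2^{-k}\qquad(x\in S,\ k\geq0).
$$
Now let $x\neq y$, and let $m\geq1$ be least with $\pi_m(x)\neq\pi_m(y)$. Then $a_{m-1}(x)=a_{m-1}(y)$, and so
$$
d_T(x,y)\leq24\cdot2^{-m}\leq24\sum_{k=1}^\infty2^{-k}\,\one_{\{\pi_k(x)\neq\pi_k(y)\}} .
$$
By \eqref{eq:rho}, the right-hand side has expectation $24\rho(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Combine Propositions \ref{pr:dim}, \ref{pr:sep} and \ref{pr:std}, noting that finite subsets of $M$ are finite subsets of $Q$.
\end{proof}

\section{An $\ell_1$-basis of the free space}\label{sec:free}

Averaging the rounding maps gives deterministic maps
$$
R_k:M\to\lipfree{S_k},\qquad R_k(x)=\EE\,\delta(\pi_k(x)).
$$
We have $R_0=0$, and $R_k(x)=\delta(x)$ for $x\in S_k$ by (a).

\begin{lemma}\label{lem:tower}
$\EE\,R_{k-1}(\pi_k(x))=R_{k-1}(x)$ for all $x\in M$ and $k\geq1$.
\end{lemma}

\begin{proof}
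By \eqref{eq:round} and independence,
$$
R_{k-1}(x)=\sum_{z\in S_{k-1}}\Big(\prod_{i<k}\max\{0,1-N_{k-1}|x_i-z_i|\}\Big)\,\delta(z).
$$
For $i<k$, let $I_i$ be a closed interval between consecutive multiples of $1/N_{k-1}$ that contains $x_i$. The factor with index $i$ is an affine function of the $i$-th coordinate on $I_i$. Since $N_{k-1}$ divides $N_k$, the $i$-th coordinate of $\pi_k(x)$ stays in $I_i$. These coordinates are independent and have means $x_i$ by \eqref{eq:round}. Replacing $x$ by $\pi_k(x)$ and taking expectations therefore leaves each product unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
For $k\geq1$, $z\in S_k\setminus S_{k-1}$ and $x\in M$, put
$$
b_z=2^k\big(\delta(z)-R_{k-1}(z)\big),\qquad c_z(x)=2^{-k}\,\PP\big(\pi_k(x)=z\big).
$$
By (b) and Lemma \ref{lem:close}, $\|b_z\|\leq2^k\,\EE\,\rho(z,\pi_{k-1}(z))\leq6$. Thus $Be_z=b_z$, where $(e_z)$ is the unit vector basis, defines an operator $B:\ell_1(M\setminus\{0\})\to\lipfree{M}$ with $\|B\|\leq6$.

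If $x\in S_n$, then (a) shows that $c_z(x)=0$ for $z\notin S_n$. In particular, $c(x)=(c_z(x))_{z\in M\setminus\{0\}}$ is finitely supported and $c(0)=0$. Moreover,
$$
\|c(x)-c(y)\|_1\leq\sum_{k=1}^\infty2^{-k}\,\EE\sum_{z\in S_k}\big|\one_{\{\pi_k(x)=z\}}-\one_{\{\pi_k(y)=z\}}\big|=2\rho(x,y).
$$
So there is an operator $A:\lipfree{M}\to\ell_1(M\setminus\{0\})$ with $A\delta(x)=c(x)$ and $\|A\|\leq2$.

Since $\delta-R_{k-1}$ vanishes on $S_{k-1}$, Lemma \ref{lem:tower} yields
$$
R_k(x)-R_{k-1}(x)=\EE\big[\delta(\pi_k(x))-R_{k-1}(\pi_k(x))\big]=\sum_{z\in S_k\setminus S_{k-1}}c_z(x)\,b_z .
$$
For $x\in S_n$, summing over $1\leq k\leq n$ gives $\delta(x)=Bc(x)$. Hence $BA$ is the identity of $\lipfree{M}$.

It follows that $A$ maps $\lipfree{S_n}$ injectively into $\ell_1(S_n\setminus\{0\})$. Both spaces have dimension $|S_n|-1$, so this restriction is onto, and its inverse is the restriction of $B$. In particular $A$ has dense range. As $A$ is bounded below, it is an isomorphism with inverse $B$. Both assertions now follow from $\|A\|\|B\|\leq12$.
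\end{proof}

\begin{corollary}\label{cor:cube}
The metric $\rho$ induces the product topology on the Hilbert cube $Q$. It satisfies $\SEP(Q,\rho)\leq6$ and $\STD(Q,\rho)\leq24$, and $\lipfree{Q,\rho}$ is $12$-isomorphic to $\ell_1$.
\end{corollary}

\begin{proof}
The points that are $k$-close to $x$ form a neighbourhood of $x$ in the product topology. By Lemma \ref{lem:close}, the identity from that compact topology to $(Q,\rho)$ is continuous, and hence a homeomorphism. By (b) and the same lemma, $M$ is dense in $(Q,\rho)$, so $\lipfree{Q,\rho}=\lipfree{M}$. Now apply Propositions \ref{pr:sep} and \ref{pr:std} and Theorem \ref{thm:free}.
\end{proof}

\end{document}
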